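\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf REAL SINGULARITIES OF THE THREE-MODE MODEL OF THE ELECTRICAL EXPLOSION OF CONDUCTORS:\\
A cascade of current reversals with the golden ratio.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

The three-mode vortex model of Volkov and Iskoldsky is studied analytically in an external circuit. Its critical exponents were originally obtained from power laws with imaginary coefficients. Here the real singularities are classified. The resistive circuit S2 is proved to have none. For linear circuits with a series inductance, including S1 and S3, an exact threshold for the existence of singularities is found, and the original model lies above it. Singular solutions then form an open set, and any nonzero seed of the vortex velocity explodes at a sufficiently large magnetic Rayleigh number. Every singularity has the same form, whatever the circuit, the initial data and the bounded external noise. The current reverses infinitely many times, and the ratio of its successive amplitudes tends to $(3+\sqrt5)/2$. The current--voltage characteristic tends to a spiral of explicit cubic arcs. The power laws acquire logarithmic factors, and the critical amplitudes are found in closed form.

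\section{Introduction}

Volkov and Iskoldsky [1] described large-scale vortices in a liquid conductor by a three-mode model of Lorenz type. In [2] they inserted this nonlinear element (NE) into three circuits, S1, S2 and S3. Their simulations showed a non-equilibrium phase transition accompanied by reversals of the current, and they gave critical exponents of the amplitudes near a singular moment $t_*$. The model was compared with experiment in [3] and developed further in [4], [5].

The exponents in [2] belong to power laws with imaginary coefficients, which were interpreted there as a sign of oscillations. Such laws do not decide whether a real solution becomes singular (see [6] on the connection between real coefficients and real singularities). We know of no proof that these circuits have real singularities, and of no description of them. The recent theory of periodic blow-up [7] concerns pure power rates, which turn out not to occur here. Other mechanisms that give different rates are discussed in [8].

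The purpose of the present paper is to determine which circuits have real singularities and to find the form of all of them. The main step is a reduction, with controlled errors, to the relay equation $v'''=-\operatorname{sign}v$. The self-similar piecewise cubic solution of that equation, and its golden ratio, are known in the theory of thin films [9] (see [10] for the fifth-order analogue). The new results are the reduction, the convergence of every singular trajectory to this regime, the laws in physical time, and the conditions for explosion. No simulation is used.

\section{Equations. Procedure.}

We keep the notation of [2]. The dimensionless time is $t$, and $I$ is the current in the NE.

\medskip
{\bf A. The nonlinear element:}
\begin{equation}\label{NE}
\dot X=s(-X+IY),\quad \dot Y=a_1X(-Z+a_1r_1I)-Y,\quad \dot Z=-a_1XY-bZ .
\end{equation}
The resistive voltage is $U_R=\Pi_2(I-aZ/r_1)$. Here $r_1$ is the reduced magnetic Rayleigh number, $a_1=\pi/g_1$, $a=J_0^2(g_1)/\pi$, and $g_1$ is the first positive zero of $J_1$. In particular $aa_1<1$. We allow all positive $s,b,r_1$. The value used in [2] is $b=8/3$.

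\medskip
{\bf B. Inductive circuits:}
\begin{equation}\label{circ}
\dot I=\frac{a\Pi}{r_1}Z+A_0I+A_1w+e_0(t),\qquad \dot w=A_2I+A_3w+e_1(t).
\end{equation}
The vector $w$ collects any finite number of other currents and voltages. The constant $\Pi>0$ and the constant matrices $A_i$ do not depend on $r_1$. The sources $e_0,e_1$ are arbitrary locally bounded measurable functions, and the equations hold almost everywhere. This covers a harmonic e.m.f.\ of any frequency with any realization of a random phase.

Circuit S1 is $\dot I=-\Pi_1I-U_R$, so that $\Pi=\Pi_2$. Circuit S3 can be written as
\[
\Pi_6\dot I=\Pi_3(I_1-I)-U_R,\quad \dot I_1=\Pi_5U-\Pi_1I_1-\Pi_3(I_1-I),\quad \dot U=-\Pi_4I_1,
\]
so that $w=(I_1,U)$ and $\Pi=\Pi_2/\Pi_6$.

\medskip
{\bf C. The resistive circuit S2:}
\begin{equation}\label{S2}
G_2I=U+e(t)+G_1\Pi_2aZ/r_1,\qquad \dot U=-\Pi_4(1+\Pi_2/\Pi_3)I .
\end{equation}
Here $G_1=1+1/\Pi_3$, $G_2=1+G_1\Pi_2$, and $e$ is a locally bounded e.m.f. Equations (10), (11) of [2] are read as algebraic relations, in agreement with formula (23) there.

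\medskip
{\bf D. Reduced variables.} For an inductive circuit put
\[
\kappa=aa_1\Pi,\qquad \beta=b+\kappa,\qquad \ell=a_1(sr_1/\kappa)^{1/2},
\]
\[
x=a_1X,\quad y=\frac{\kappa\ell Y}{a_1r_1},\quad z=-\frac{\kappa\ell Z}{a_1r_1},\quad j=\ell I,\quad v=z+\kappa j .
\]
Then $\dot z=xy-bz$ and
\begin{equation}\label{sys}
\dot x=-sx+jy,\quad \dot y=xv-y,\quad \dot v=xy-\beta v+f,\quad \frac{dj}{dt}=-v+h,
\end{equation}
where $h=(\kappa+A_0)j+\ell(A_1w+e_0)$ and $f=\kappa(h+bj)$. The system is invariant under $(x,y)\to(-x,-y)$. The voltage is
\begin{equation}\label{volt}
U_R=\frac{\Pi_2}{\Pi\ell}\bigl(v+(\Pi-\kappa)j\bigr).
\end{equation}

Let $t_*\le\infty$ be the maximal time of existence, and let $\Delta=t_*-t$. The leading terms of (\ref{sys}) admit the complex solution
\begin{equation}\label{complex}
x=\tfrac32\Delta^{-1},\qquad j=i\sqrt3\,\Delta^{-1/2},\qquad y=v=-\tfrac{i\sqrt3}{2}\Delta^{-3/2}.
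\end{equation}
It reproduces the coefficients $1.83$ and $1.91$ in formulae (15) and (17) of [2]. (The exponent $-1$ in formula (16) there appears to be a misprint for $-3/2$.)

We study real solutions on short windows $[t_0,t_0+\delta]$, $\delta\le1$, using the functions
\[
M(t)=\max_{[t_0,t]}|j|,\quad N(t)=\int_{t_0}^tv^2\,dt,\quad Q=y^2-v^2,\quad E=\tfrac12x^2-jv .
\]
The function $E$ is modelled on the customary monotone function of third-order oscillation theory. The circuit enters the estimates only through the following condition, in which $B\ge1$:
\begin{equation}\label{H}
\begin{gathered}
|x|,|y|,|v|,|j|\le B\quad\text{at } t=t_0,\\
|f|+|h|\le K\bigl(B+M(t)\bigr)\quad\text{on the window, for } t<t_* .
\end{gathered}
\end{equation}
By the linear equation for $w$, condition (\ref{H}) holds for all sufficiently large $B$, with $K$ depending only on $b,\kappa$ and the $A_i$.

The letters $c,C$ denote positive constants, and $p\asymp q$ means $cq\le p\le Cq$.

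\section{Analytical results. Discussion}

Three problems are considered.

{\bf 1.} To decide in which circuits a real solution can become singular.

{\bf 2.} To find whether the singularity is stable and is reached from ordinary initial data.

{\bf 3.} To determine the form and the critical laws of every singularity.

The answers are stated in 3.1 and 3.2, proved in 3.3--3.9, and discussed in 3.10.

\medskip
{\bf 3.1.} The existence of a singularity is decided by the inductance and by the number $\beta$. Let $I_0(t)$ be the current given by (\ref{circ}) with $Z\equiv0$ and the same initial values of $I$ and $w$.

\medskip
{\bf Theorem 1.} {\it
{\rm(a)} In circuit S2, and in every inductive circuit with $\beta<1$, all solutions exist for all $t\ge0$.

{\rm(b)} In an inductive circuit with $\beta>1$, the initial data with $t_*<\infty$ form a nonempty open set, on which $t_*$ is continuous.

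{\rm(c)} Let $\beta>1$. Fix the sources and the initial data, with $X(0)\ne0$. Suppose that $I_0=\alpha t^m(1+o(1))$ and $\dot I_0=O(t^{m-1})$ as $t\to0$, where $\alpha>0$ and $m\ge0$ is an integer. Then, for all sufficiently large $r_1$,
\[
t_*\le C\bigl(r_1^{-1/2}\ln r_1\bigr)^{1/(m+1)} .
\]}

For $b=8/3$ the inequality $\beta>1$ always holds. Part (c) covers the initial states of the circuits in [2]: $m=0$ for S1 with $I(0)=1$, and $m=2$ for S3 with $I(0)=I_1(0)=0$, $U(0)=1$.

\medskip
{\bf 3.2.} All singularities have one and the same form. Put
\[
\lambda=\frac{3+\sqrt5}{2},\qquad \Omega(t)=\frac{1}{t_*-t}\ln\frac1{t_*-t}.
\]
Thus $\lambda$ is the square of the golden ratio, and $\lambda^2=3\lambda-1$.

\medskip
{\bf Theorem 2.} {\it Consider any solution with $t_*<\infty$ in an inductive circuit with $\beta>1$. Near $t_*$ the amplitude $y$ has a constant sign, and the zeros of $v$ form an infinite sequence $t_n\uparrow t_*$. The current changes sign exactly once between consecutive zeros. With a suitable numbering, there is $A>0$ such that
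\begin{gather}
j(t_n)=(-1)^nA\lambda^n+O(1),\qquad |x(t_n)|=\tfrac{\sqrt5}{6}A^2\lambda^{2n}+O(\lambda^n),\label{amp}\\
t_*-t_n=\frac{18}{5}\,\frac{n\ln\lambda+O(1)}{A^2\lambda^{2n}} .\label{times}
\end{gather}
Uniformly on $[t_n,t_{n+1}]$, with $\eta=j(t)/j(t_n)$,
\begin{equation}\label{vcc}
\frac{v}{j(t_n)^3}=\frac{\eta^3-2\lambda\eta+2\lambda-1}{6}+O(\lambda^{-n}),\qquad
\frac{|x|}{j(t_n)^2}=\Bigl|\frac\lambda3-\frac{\eta^2}2\Bigr|+O(\lambda^{-n}).
\end{equation}
Finally, as $t\to t_*$,
\begin{equation}\label{crit}
\begin{gathered}
\limsup\frac{|x|}{\Omega}=\frac{\lambda}{\sqrt5},\qquad
\limsup\frac{j^2}{\Omega}=\frac{6\lambda}{5},\\
\limsup\frac{|y|}{\Omega^{3/2}}=\limsup\frac{|v|}{\Omega^{3/2}}=\frac{8+3\sqrt6}{15\sqrt5}.
\end{gathered}
\end{equation}}

\medskip
{\bf 3.3.} On a short window both $Q$ and $E$ are governed by $N$. In 3.3 and 3.5 the constants depend only on $s,\beta,K$.

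Assume (\ref{H}) with $\delta\le\delta_0$, where $K\delta_0\le1/2$. The last equation of (\ref{sys}) gives
\begin{equation}\label{M}
B+M(t)\le4B+2\int_{t_0}^t|v|\,dt\le4B+2\sqrt{\delta_0N}.
\end{equation}
The cubic terms cancel in the derivatives of $Q$ and $E$:
\begin{align*}
\dot Q+2Q&=2(\beta-1)v^2-2vf,\\
\dot E+2sE&=v^2+(\beta-2s)jv-jf-hv .
\end{align*}
By (\ref{H}), (\ref{M}) and the Cauchy--Schwarz inequality, the integrals of $|vf|$, $|jv|$, $|jf|$ and $|hv|$ are at most $C(B^2+\delta_0N)$. The integrating factors are $1+O(\delta_0)$. Hence
\[
|Q-2(\beta-1)N|+|E-N|\le C(B^2+\delta_0N).
\]

Let $\beta\ne1$, and put $\varepsilon_0=\min(1,\sqrt{|\beta-1|})\cdot\min(\beta,1/2)$. We can choose $\delta_0$ small and $\Lambda$ large so that $N\ge\Lambda B^2$ implies
\begin{equation}\label{core}
N\le\frac{Q}{\beta-1}\le3N,\qquad \frac N2\le E\le2N,\qquad |j|+|f|+|h|\le\varepsilon_0\sqrt N .
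\end{equation}
Since $N$ does not decrease, (\ref{core}) then persists on the rest of the window.

We also need a continuation principle. Suppose that $t_*<\infty$, and take $t_0>t_*-\delta_0$. If $v$ were integrable up to $t_*$, then $j,w,f,h$ would be bounded by (\ref{M}). The pair $(x,y)$ would solve a linear system with integrable coefficients, so it would be bounded, and then so would $v$. This is impossible. Therefore
\begin{equation}\label{cont}
t_*<\infty\quad\Longrightarrow\quad\int_{t_0}^{t_*}|v|\,dt=\infty\quad\text{and}\quad N\to\infty .
\end{equation}

\medskip
{\bf 3.4.} We prove Theorem 1(a). First let $\beta<1$, and suppose that $t_*<\infty$. By (\ref{core}) and (\ref{cont}), near $t_*$ we have $v^2\ge(1-\beta)N>0$. The substitution $(x,v,j,f,h)\to-(x,v,j,f,h)$ preserves (\ref{sys}), so we may take $v>0$. Then $|h|\le v/2$ and $|f|\le\beta v$. Hence $dj/dt\le-v/2$, and $j\to-\infty$ by (\ref{cont}). Once $j<0$,
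\[
\frac{d}{dt}\Bigl(\frac{x^2}{2|j|}+v\Bigr)=-\frac{sx^2}{|j|}-\frac{x^2}{2j^2}\frac{d|j|}{dt}-\beta v+f\le0 .
\]
Thus $v$ is bounded, contrary to (\ref{cont}).

For circuit S2 we use a shifted quadratic form, as Lorenz did [11]. In this paragraph only, put $y=Y/(a_1r_1)$, $z=-Z/(a_1r_1)$, $V=U/G_2$, $\sigma=sa_1^2r_1$ and $\gamma=aa_1G_1\Pi_2/G_2\in(0,1)$. Then $I=V+e/G_2-\gamma z$, and
\[
\dot x=-sx+\sigma Iy,\qquad \dot y=x(I+z)-y,\qquad \dot z=xy-bz .
\]
The form
\[
W=\frac{2-\gamma}{\sigma\gamma}x^2+y^2+\Bigl(z-\frac{2V}{\gamma}\Bigr)^2+V^2
\]
is positive definite. The terms of $\dot W$ that contain $xy$ add up to
\[
\frac4\gamma(I+\gamma z-V)xy=\frac{4e}{\gamma G_2}xy .
\]
The other terms are at most quadratic. Hence $\dot W\le C(1+W)$ on every bounded time interval, and the solution is global.

\medskip
{\bf 3.5.} From now on $\beta>1$. Once $N$ is large, the growth cannot stop.

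\medskip
{\bf Lemma.} {\it There are $\delta_0,\Lambda,C_0$, depending only on $s,\beta,K$, with the following property. Let {\rm(\ref{H})} hold with $\delta\le\delta_0$, and let $N(t_1)\ge\Lambda B^2$ at a point $t_1<t_*$ of the window. Put
\[
T_1=C_0\bigl(|j(t_1)|N(t_1)^{-1/2}+N(t_1)^{-1/4}\bigr),\qquad \tau=\int_{t_1}^t|y|\,dt .
\]

{\rm(i)} If $t_1+T_1\le t_0+\delta$, then $t_*\le t_1+T_1$.

{\rm(ii)} If $t_*\le t_0+\delta$, then $\tau\to\infty$ as $t\to t_*$, and for large $\tau$
\begin{equation}\label{growth}
N\asymp Q\asymp E\asymp\tau^4,\quad j=O(\tau),\quad x=O(\tau^2),\quad v=O(\tau^3).
\end{equation}}

{\it Proof.} By (\ref{core}), $y^2=v^2+Q>0$ after $t_1$, and we may take $y>0$. Moreover $y\ge c\sqrt N$, $|f|+|h|\le y$, and
\[
x^2=2E+2jv\le4N+2\sqrt N|v|\le Cy^2 .
\]
Let a prime denote $d/d\tau$, and put $\theta=v/y\in(-1,1)$. Then (\ref{sys}) becomes
\begin{equation}\label{relay}
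v'=x+O(1),\qquad x'=j+O(1),\qquad j'=-\theta+h/y,\qquad |j'|\le2 .
\end{equation}
In addition,
\begin{equation}\label{Nprime}
N'=v^2/y=y-Q/y\ge|v|-\sqrt Q .
\end{equation}
Put $\rho=\max(|j|,|x|^{1/2},|v|^{1/3})$. Since $N\le2E\le3\rho^4$, the number $\rho$ is large when $\Lambda$ is large.

Consider a step of $\tau$-length $L=\varepsilon\bar\rho\ge1$, where a bar marks a value at the start of the step. By (\ref{relay}), the changes of $j,x,v$ during the step are $O(\varepsilon\bar\rho)$, $O(\varepsilon\bar\rho^2)$, $O(\varepsilon\bar\rho^3)$, respectively. For small $\varepsilon$ it follows that $\rho\le2\bar\rho$ and $\sqrt Q\le C\bar\rho^2$. With $u=\tau-\bar\tau$ we also have
\[
v=\bar v+\bar xu+\tfrac12\bar ju^2+O(L^3).
\]
All norms on quadratic polynomials are equivalent, so
\[
\int_0^L|v|\,du\ge c\bigl(|\bar v|L+|\bar x|L^2+|\bar j|L^3\bigr)-CL^4\ge(c\varepsilon^3-C\varepsilon^4)\bar\rho^4 .
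\]
Fix $\varepsilon$ so that the last bracket is positive, and then enlarge $\Lambda$. The term $\sqrt Q$ in (\ref{Nprime}) contributes only $O(\bar\rho^3)$. Hence the step increases $N$ by at least $c_1\bar\rho^4$, with $c_1>0$.

Take consecutive steps from $\tau=0$, and let $\rho_i,N_i$ be the values at the start of step $i\ge0$. We have shown that
\[
N_i\le3\rho_i^4,\qquad \rho_{i+1}\le2\rho_i,\qquad N_{i+1}\ge N_i+c_1\rho_i^4\ge(1+c_1/3)N_i .
\]
Thus $N_i$ grows geometrically, and $N_i\asymp\rho_{i-1}^4\asymp\rho_i^4$ for $i\ge1$. Summing the lengths of the steps gives $N\asymp\tau^4$ and $\rho\asymp\tau$ after step $0$.

It remains to estimate the physical time, for which $dt=d\tau/y$. A step with $i\ge1$ lasts at most $C\rho_i/\sqrt{N_i}\le CN_i^{-1/4}$. These times sum to at most $CN_0^{-1/4}$. If $\rho_0=|j(t_1)|$, step $0$ lasts at most $C|j(t_1)|/\sqrt{N_0}$. Otherwise, for small $\varepsilon$, either $|x|\ge\rho_0^2/2$ or $|v|\ge\rho_0^3/2$ throughout that step. Then $y\ge c\rho_0^2$, and the step lasts at most $C/\rho_0\le CN_0^{-1/4}$.

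The same bounds apply to an unfinished step. For a suitable $C_0$, therefore, every finite value of $\tau$ attained in the window is attained before $t_1+T_1$. This proves (i). In case (ii), a bounded $\tau$ would make $v$ bounded by (\ref{relay}), contrary to (\ref{cont}). So all steps are completed, and (\ref{growth}) follows. $\square$

\medskip
{\bf 3.6.} A singular solution must oscillate. Let $t_*<\infty$. By (\ref{cont}), part (ii) of the Lemma applies on a window containing $t_*$. We take $y>0$ and $\tau$ large. In 3.6--3.8 the constants may depend on the solution. From (\ref{H}) and (\ref{growth}),
\begin{equation}\label{hy}
y\ge c\tau^2,\qquad h/y=O(1/\tau).
\end{equation}

Put $\omega=v/\tau^3$. In a sufficiently narrow strip $|\omega|\le\omega_0$ we have $x^2=2E+2jv\ge c\tau^4$. After decreasing $\omega_0$, we also have there
\[
|\tau\omega'|=|v'/\tau^2-3\omega|\ge c,
\]
and $\omega'$ has the sign of $x$. Apart from a possible initial visit, every visit to the strip is therefore a monotone crossing. It contains exactly one zero of $v$, and $\tau$ changes during it by a bounded factor.

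Next,
\[
0\le1-|\theta|\le\frac{Q}{v^2+Q}\le\frac{C}{1+\tau^2\omega^2}.
\]
On a crossing $d\tau\le C\tau|d\omega|$, so the integral of this expression over the crossing is $O(1)$. Outside the strip the expression is $O(\tau^{-2})$. An interval with no interior zeros of $v$ meets at most two crossings. On every such interval,
\begin{equation}\label{theta}
\int(1-|\theta|)\,d\tau\le C .
\end{equation}

Suppose that $v>0$ on $(\bar\tau,\tau)$. Then (\ref{relay}), (\ref{hy}) and (\ref{theta}) give
\[
j(\tau)=j(\bar\tau)-(\tau-\bar\tau)+O\bigl(1+\ln(\tau/\bar\tau)\bigr).
\]
Integrating twice and using (\ref{growth}), we obtain
\[
v(\tau)=-\tfrac16(\tau-\bar\tau)^3+O\bigl(\bar\tau\tau^2+\tau^3/\bar\tau\bigr).
\]
For large $\bar\tau$ this is negative at $\tau=C\bar\tau$, which is a contradiction. The case $v<0$ is symmetric. Hence $v$ has infinitely many zeros $\tau_n$, and $\tau_{n+1}\le C\tau_n$.

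At consecutive zeros $x$ has opposite signs and $|x|\ge c\tau^2$, whereas $x'=O(\tau)$. Consequently
\[
L_n:=\tau_{n+1}-\tau_n\asymp\tau_n .
\]

\medskip
{\bf 3.7.} The golden ratio arises from the passage between two zeros. Number the zeros so that $(-1)^nv>0$ on $(\tau_n,\tau_{n+1})$. Put
\[
j_n=(-1)^nj(\tau_n),\qquad \xi_n=(-1)^nx(\tau_n),\qquad u=\tau-\tau_n .
\]
By 3.6, $\xi_n>0$ and $\xi_n\asymp\tau_n^2$. For $0\le u\le L_n$, equations (\ref{relay}), (\ref{hy}) and (\ref{theta}) give
\begin{equation}\label{arc}
\begin{aligned}
(-1)^nj&=j_n-u+O(1),\\
(-1)^nx&=\xi_n+j_nu-\tfrac12u^2+O(\tau_n),\\
(-1)^nv&=\xi_nu+\tfrac12j_nu^2-\tfrac16u^3+O(\tau_n^2).
\end{aligned}
\end{equation}
At $u=L_n$ these relations become
\begin{equation}\label{map}
\begin{aligned}
L_n&=j_n+j_{n+1}+O(1),\\
6\xi_n&=L_n(L_n-3j_n)+O(\tau_n),\\
6\xi_{n+1}&=L_n(2L_n-3j_n)+O(\tau_n).
\end{aligned}
\end{equation}
The second relation implies $L_n-3j_n\ge c\tau_n$. The first then gives $j_{n+1}\ge c\tau_n$ and $j_{n+1}>2j_n$. Thus, for large $n$, we have $j_n\asymp\tau_n$, and the ratios $\mu_n=j_{n+1}/j_n$ are bounded and exceed $2$.

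Equate the two expressions for $\xi_{n+1}$ that follow from (\ref{map}), and divide by $j_{n+1}^2$:
\[
\mu_{n+1}^2-\mu_{n+1}-2=2+\mu_n^{-1}-\mu_n^{-2}+O(1/j_n).
\]
At $\mu_n=\mu_{n+1}=\lambda$ both sides, without the remainder, equal $\sqrt5$. Subtracting this identity gives
\[
(\mu_{n+1}-\lambda)(\mu_{n+1}+\lambda-1)=(\mu_n^{-1}-\lambda^{-1})(1-\mu_n^{-1}-\lambda^{-1})+O(1/j_n).
\]
Since $\mu_n,\mu_{n+1}>2$ and $6\lambda>15$,
\[
|\mu_{n+1}-\lambda|\le\tfrac1{15}|\mu_n-\lambda|+C/j_n .
\]
Hence $\mu_n\to\lambda$. Once $\mu_n\le3$, the numbers $d_n=|j_{n+1}-\lambda j_n|$ satisfy $d_{n+1}\le d_n/5+C$, so they are bounded. Summing the differences of $j_n\lambda^{-n}$ gives $j_n=A\lambda^n+O(1)$. Here $A>0$, because $j_n\to\infty$. Now (\ref{map}) yields
\[
L_n=(1+\lambda)j_n+O(1),\qquad \xi_n=\tfrac{\sqrt5}{6}j_n^2+O(j_n).
\]
This proves (\ref{amp}). Substitution of $u=j_n(1-\eta)+O(1)$ into (\ref{arc}) gives (\ref{vcc}). The cubic there factors as
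\begin{equation}\label{factor}
\tfrac16(1-\eta)(\lambda+\eta)(\lambda-1-\eta).
\end{equation}

By (\ref{arc}), $j$ changes sign on the arc, and it can vanish only where $u=j_n+O(1)$. In that range $|v|\asymp\tau_n^3$, so $j'=-(-1)^n+o(1)$. The reversal is therefore unique.

\medskip
{\bf 3.8.} The logarithms come from the slow passage through the zeros of $v$. Fix a small $\varepsilon>0$. For $|u|\le\varepsilon j_n$, on either side of $\tau_n$, (\ref{relay}) and (\ref{growth}) give
\[
|v|=\xi_n|u|\bigl(1+O(|u|/j_n)+O(j_n^{-2})\bigr).
\]
Since $y^2=v^2+Q$ and $Q\asymp\xi_n^2$, it follows that
\[
\frac1y=\frac{1+O(|u|/j_n+u^{-2})}{\xi_n|u|}\qquad(1\le|u|\le\varepsilon j_n).
\]
For $|u|\le1$ we have $1/y=O(1/\xi_n)$. The physical time spent on each side of the zero is therefore
\[
\frac{\ln j_n+O(1)}{\xi_n}=\frac{n\ln\lambda+O(1)}{\xi_n}.
\]

On the central part of the arc, $\varepsilon j_n\le u\le L_n-\varepsilon j_n$, formula (\ref{factor}) gives $y\ge|v|\ge cj_n^3$. That part lasts only $O(1/\xi_n)$. Hence
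\[
t_{n+1}-t_n=\bigl(n\ln\lambda+O(1)\bigr)\frac{1+\lambda^{-2}}{\xi_n}.
\]
We sum this over all later arcs, using $(1+\lambda^{-2})/(1-\lambda^{-2})=3/\sqrt5$:
\[
t_*-t_n=\frac{3}{\sqrt5}\,\frac{n\ln\lambda+O(1)}{\xi_n}.
\]
This is (\ref{times}). In particular $\Omega(t_n)\sim\frac59j_n^2$.

On the central part of the arc,
\[
\Delta=\Bigl(\frac3{\sqrt5}-1\Bigr)\frac{n\ln\lambda+O(1)}{\xi_n},\qquad\text{so}\qquad \Omega\sim\frac{5\lambda}{6}j_n^2 .
\]
Since $\Omega$ increases near $t_*$, it is at least as large on the final part. On the initial part $\eta=1+O(\varepsilon)$ and $\Omega\ge\Omega(t_n)$. There the ratios $|x|/\Omega$, $j^2/\Omega$, $|v|/\Omega^{3/2}$ are asymptotically at most $3/(2\sqrt5)$, $9/5$, $0$, up to $O(\varepsilon)$. These bounds are below the values in (\ref{crit}).

On $-\lambda\le\eta\le1$, the maxima of $|\lambda/3-\eta^2/2|$ and $\eta^2$ are $\sqrt5\lambda^2/6$ and $\lambda^2$. Both are attained at $\eta=-\lambda$. The cubic (\ref{factor}) has its maximum at $\eta=-\sqrt{2\lambda/3}$. Because $2\lambda-1=\lambda^{3/2}$, this maximum is
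\[
\tfrac1{18}\lambda^{3/2}\bigl(3+4\sqrt{2/3}\bigr).
\]
Divide the first two maxima by $5\lambda/6$ and the third by $(5\lambda/6)^{3/2}$, and let $\varepsilon\to0$. Since $y=|v|+O(j_n^2)$, this proves (\ref{crit}) and completes the proof of Theorem 2.

\medskip
{\bf 3.9.} The singularity is stable, and it is reached at large supercriticality.

{\it Stability.} Take a solution with $t_*<\infty$. Choose $t_0>t_*-\delta_0/2$ and $\delta=\delta_0$, and choose $B$ so that (\ref{H}) also holds for all nearby solutions. By (\ref{growth}), $N(t_1)\to\infty$ and $T_1\to0$ as $t_1\to t_*$. Fix $t_1$ close to $t_*$. By continuous dependence, nearby solutions exist up to $t_1$ and satisfy the hypotheses of part (i) of the Lemma. Their singular times lie in $(t_1,t_1+2T_1]$. This proves the openness and continuity in Theorem 1(b).

We now prove Theorem 1(c). The constants below do not depend on $r_1$, and $\ell\asymp\sqrt{r_1}\to\infty$. We may take $x(0)>0$. Note that $y(0),z(0)=O(1/\ell)$. Put $D(t)=\int_0^tz\,dt$. Subtracting from (\ref{circ}) its solution with $Z\equiv0$ gives, for small $t$,
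\begin{gather}
j=\ell I_0-D+O\bigl(t\max_{[0,t]}|D|\bigr),\label{jD}\\
|f|+|h|\le C\Bigl(\max_{[0,t]}|j|+\ell\sup_{[0,t]}(|I_0|+|\dot I_0|)\Bigr).\label{fh}
\end{gather}
For (\ref{fh}) we used $h=dj/dt+v$ and the linear equation for the difference of the vectors $w$.

{\it The linear stage.} Put $T=\ell^{-1/(m+1)}$ and $t=T\vartheta$. On bounded intervals of $\vartheta$, the equations for $x,y,z$ tend to
\[
x_\vartheta=\alpha\vartheta^my,\qquad y_\vartheta=\kappa\alpha\vartheta^mx,\qquad z_\vartheta=0 .
\]
By Gronwall's inequality, uniformly on such intervals,
\[
x\to x(0)\cosh\psi,\qquad y\to\sqrt\kappa\,x(0)\sinh\psi,\qquad \psi=\frac{\sqrt\kappa\,\alpha\,\vartheta^{m+1}}{m+1}.
\]
Moreover $z/T=z(0)/T+\int_0^\vartheta xy\,d\vartheta+o(1)$, where $z(0)/T$ is bounded. Hence $z=O(T)$ and $D=O(T^2)$. We can therefore fix $\vartheta_0$ so that, for all large $\ell$,
\[
x\ge2,\qquad y\ge1,\qquad 0<z\le1\qquad\text{at } t_a=\vartheta_0T .
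\]

{\it The onset of the reaction on the current.} Put $t_c=C_1T(\ln\ell)^{1/(m+1)}$, with $C_1$ to be chosen. If $t_*\le t_c$, there is nothing to prove, so assume $t_*>t_c$. Let $t_1$ be the first moment after $t_a$ at which $D=\ell I_0/4$. On $[t_a,\min(t_1,t_c)]$ we claim that
\begin{equation}\label{cone}
x>1,\qquad z>0,\qquad y>z/2,\qquad \tfrac12\ell I_0\le j\le2\ell I_0 .
\end{equation}
While $z>0$, the function $D$ increases, and (\ref{jD}) gives the bounds on $j$ with room to spare. While $j,y>0$, we have $\dot x\ge-sx$ and $\dot z\ge-bz$, which preserve the first two inequalities. At a point where $y=z/2$,
\[
\frac{d}{dt}\Bigl(y-\frac z2\Bigr)=\kappa xj+\Bigl(\frac{3x}4-\frac{1-b}2\Bigr)z>0 .
\]
This proves (\ref{cone}).

Since $v\ge\kappa j$ on this interval,
\[
\frac{d}{dt}(xy)=jy^2+vx^2-(1+s)xy\ge(2\sqrt\kappa\,j-1-s)xy .
\]
Suppose that $t_1\ge t_c$. For sufficiently large $C_1$, the last inequality gives $xy\ge\ell^4$ on $[t_c/2,t_c]$. The equation for $z$ then gives $D(t_c)\ge ct_c^2\ell^4-O(T^2)\ge c\ell^2$. This contradicts $D\le\ell I_0/4$. Hence $t_1<t_c$. On the other hand, the linear stage shows that $t_1/T\to\infty$.

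{\it The point of no return.} On $[t_a,t_1]$ we have $j\ge2D$ and $y>\dot D/2>0$. Therefore
\[
\frac d{dt}(e^{st}x)\ge D\dot D,\qquad \frac d{dt}(e^{bt}z)\ge\tfrac12x\dot D,\qquad v^2\ge z\dot D .
\]
Take $t_0=0$. Three successive integrations give $x\ge cD^2-C$, then $z\ge cD^3-C$, and then $N\ge cD^4-C$. With $S=\ell t_1^m\to\infty$ we obtain
\[
N(t_1)\ge cS^4,\qquad |j(t_1)|\le CS,\qquad St_1=(t_1/T)^{m+1}\to\infty .
\]
By (\ref{fh}), condition (\ref{H}) holds on $[0,2t_1]$ with $B=CS/t_1$ and with $K$ independent of $r_1$. (For $m=0$ the derivative $\dot I_0$ is bounded, by (\ref{circ}).) Thus
\[
N(t_1)/B^2\ge c(St_1)^2\to\infty,\qquad T_1\le C/S=o(t_1).
\]
The Lemma gives $t_*\le2t_1\le2t_c$, which proves (c).

Finally, fix any $r_1$ and take $X(0)\ne0$, $Y(0)=Z(0)=0$, $w(0)=0$, with $I(0)$ large. Then $I_0/I(0)=1+O(t)$, with a bounded derivative, uniformly in $I(0)\ge1$. The proof just given applies with $m=0$ and with $\ell I(0)$ in place of $\ell$. So the set in (b) is nonempty, and Theorem 1 is proved.

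\medskip
{\bf 3.10.} In the original variables, (\ref{crit}) gives
\[
\limsup_{t\to t_*}\frac{|X|}{\Omega}=\frac{\lambda}{a_1\sqrt5},\qquad
\limsup_{t\to t_*}\frac{|I|}{\Omega^{1/2}}=\Bigl(\frac{6\lambda}{5a_1}\Bigr)^{1/2}\Bigl(\frac{a\Pi}{sr_1}\Bigr)^{1/2}.
\]
These are the real counterparts of formulae (15) and (17) of [2]. The exponents $1$ and $1/2$ survive, but each power of $1/\Delta$ is accompanied by the same power of $\ln(1/\Delta)$. No real singular solution obeys the pure power laws. For circuit S2, formulae (18)--(22) of [2] describe no real singularity at all.

By (\ref{volt}), $v$ is proportional to the voltage at leading order. Formula (\ref{vcc}) is therefore the limiting $UI$-characteristic. It is a spiral in which each half-turn multiplies the current by $-\lambda$ and the voltage by $-\lambda^3$. By 3.8, the current as a function of time consists of plateaux separated by much shorter reversals. A bounded external e.m.f.\ can change $A$ and $t_*$, and it can affect whether a given trajectory explodes. It cannot change the ratios or the constants in (\ref{crit}).

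Theorem 1 also shows a limitation of the model. Circuit S1 contains no source, yet the energy stored in its inductance is unbounded on a singular solution. The three-mode NE is thus not a passive element, and at most finitely many reversals can describe a real conductor.

\section{Conclusion}

The principal result is a complete description of the real singularities of the Volkov--Iskoldsky model in linear inductive circuits with $\beta\ne1$, which includes all such circuits at the original value $b=8/3$. Singularities exist exactly when $\beta>1$, they are stable, and they arise from any nonzero seed of the vortex velocity at large supercriticality. Each of them is a cascade of current reversals with ratio $(3+\sqrt5)/2$ and the critical laws (\ref{crit}). The resistive circuit S2 has no singularities.

The borderline case $\beta=1$, the numerical value of the threshold in $r_1$, and the bounded regimes simulated in [2] are not treated here. The theorems concern the three-mode model and make no assertion about the full magnetohydrodynamic equations.

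\section*{References}

\begin{enumerate}
\item[{[1]}] Volkov N B and Iskoldsky A M 1993 {\it J. Phys. A: Math. Gen.} {\bf 26} 6635.
\item[{[2]}] Volkov N B and Iskoldsky A M 1993 The dynamics of vortex structures and states of current in plasma-like fluids and the electrical explosion of conductors: 2. Computer experiment {\it J. Phys. A: Math. Gen.} {\bf 26} 6649. (Formula numbers refer to the arXiv version.)
\item[{[3]}] Volkov N B and Iskoldsky A M 1993 {\it J. Phys. A: Math. Gen.} {\bf 26} 6667.
\item[{[4]}] Volkov N B and Zubarev N M 1995 {\it JETP} {\bf 80} 1037.
\item[{[5]}] Iskoldsky A M, Volkov N B, Zubarev N M and Zubareva O V 1996 {\it Chaos} {\bf 6} 568.
\item[{[6]}] Goriely A and Hyde C 2000 {\it J. Differential Equations} {\bf 161} 422.
\item[{[7]}] Matsue K 2026 On algebraic-dynamical correspondence of oscillatory blow-up solutions for ODEs, arXiv:2610.05354.
\item[{[8]}] Matsue K 2018 Geometric treatments and a common mechanism in finite-time singularities for autonomous ODEs, arXiv:1806.08487.
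\item[{[9]}] Evans J D, Galaktionov V A and King J R 2007 Source-type solutions of the fourth-order unstable thin film equation {\it Eur. J. Appl. Math.} {\bf 18} 273.
\item[{[10]}] Chaves M and Galaktionov V A 2009 On source-type solutions and the Cauchy problem for a doubly degenerate sixth-order thin film equation I, arXiv:0911.0317.
\item[{[11]}] Lorenz E N 1963 {\it J. Atmos. Sci.} {\bf 20} 130.
\end{enumerate}

\end{document}
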